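\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
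\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[Superalgebraic approximation in law of nonlinear SPDEs]{Superalgebraic approximation in law of nonlinear SPDEs with additive space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cost of computing the law of a $1+1$-dimensional stochastic PDE with additive space-time white noise and polynomial nonlinearity, such as the stochastic Allen--Cahn equation. The known schemes converge at fixed algebraic rates, and Monte Carlo averaging of their output costs at least $\eps^{-2}$ for accuracy $\eps$. We prove that the problem itself has no order barrier. A deterministic scheme approximates the law of the solution to within $\eps$ in total variation, and returns the joint density of any fixed number of point values, in $\eps^{-o(1)}$ operations. Neither the nonlinearity nor the time horizon is assumed to be small.

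\bigskip
\noindent{\sc Mathematics Subject Classification (2020): 60H15, 60H35, 65Y20}
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq:SPDE}
\partial_t u=\Delta u+f(u)+\xi
\end{equation}
on $[0,T]\times\T$, where $\xi$ is a space-time white noise and $f$ is a polynomial of odd degree with negative leading coefficient. The main example is the Allen--Cahn nonlinearity $f(u)=u-u^3$.

The numerical analysis of \eqref{eq:SPDE} has been shaped by order barriers. With $M$ time steps and $N$ points in space, the finite difference schemes of Gy\"ongy \cite{Gy} have strong error $M^{-1/4}+N^{-1/2}$. Davie and Gaines \cite{DG} showed that increments of the noise on the grid allow nothing better. Jentzen and Kloeden \cite{JK} proposed to sample the stochastic convolution instead, and Djurdjevac, Gerencs\'er and Kremp \cite{DGK} proved that this gives temporal rate $1$ for genuinely nonlinear equations.\footnote{Arbitrarily small losses in the exponents are ignored in this overview.} Recently Anzeletti, Gerencs\'er and Kremp \cite{AGK} raised the spatial rate to $3/2$. The cost of one sample with error $\eps$ has thus fallen from $\eps^{-6}$ to $\eps^{-3}$, and then to $\eps^{-5/3}$.

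Samples are usually drawn in order to compute a probability, an expectation or a density. Convergence in law has therefore been studied in its own right, again with fixed algebraic rates: see \cite{BG} for smooth test functions, \cite{JPW} for total variation and \cite{CCHS} for densities. Here a second barrier appears. However good the scheme is, Monte Carlo averaging needs $\eps^{-2}$ samples, and multilevel methods \cite{Gi,BLS} can at best reduce the total cost to this level. The obvious deterministic alternatives fare worse. Quadrature formulas that serve all Lipschitz functionals are as hard to obtain as quantisations of the law, whose error typically decays only logarithmically in infinite dimensions \cite{CDMR}. A grid for the Kolmogorov equation grows exponentially with the number of Fourier modes. Flandoli, Luo and Ricci \cite{FLR} ask whether the Kolmogorov equation of such systems can be solved efficiently without simulating the dynamics. For bounded drifts they expand its solution into Gaussian integrals, which they then evaluate by Monte Carlo. We know of no method for \eqref{eq:SPDE} with a proven cost below $\eps^{-2}$.

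We show that for the law of the solution all of these barriers can be removed at once. We construct a deterministic scheme with
\begin{equation}\label{eq:headline}
\text{error }e^{-L/2}\text{ in total variation}\qquad\text{at cost}\qquad \exp\Big(C\,\frac{L\log\log L}{\log L}\Big).
\end{equation}
Hence accuracy $\eps$ costs $O(\eps^{-\gamma})$ for \emph{every} $\gamma>0$, and the error decays faster than any power of the total work. In particular, the whole density of $u_T(x)$ can be computed asymptotically faster than the schemes above produce a single sample. The precise results are Theorems \ref{thm:main} and \ref{thm:density}.

Let us describe the strategy informally. We expand the Girsanov density of $u$ with respect to the linear equation into iterated integrals. This is essentially the series of \cite{FLR,FLR2}. For superlinear $f$ one cannot expect it to converge. However, on a time step slightly longer than $L^{-2}$, its first $k\sim L/\log L$ terms are accurate to $e^{-L}$. For this $k$, a cost of $(\log L)^{Ck}$ is acceptable, whereas $k!$ is already a power of $1/\eps$. Two problems remain: the expansion has to be restarted after each step, and its terms have to be evaluated.

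Restarting is the main difficulty, because it requires a short description of a measure on an infinite dimensional space. The linear equation forgets the $n$-th Fourier mode at rate $e^{-4\pi^2n^2t}$. The nonlinear equation does not, since high modes act on low modes before they decay. But in a term of order at most $k$ the nonlinearity acts at only $k$ instants. There is thus always a fairly long stretch of time in which it acts rarely. We show that the evolution across such a stretch is within $e^{-L+o(L)}$ of an operator of rank $e^{o(L)}$, with explicit factors. These factors are the trial measures and test functions of a Petrov--Galerkin scheme for the Fokker--Planck equation. We solve the scheme by regularised least squares, so that errors are propagated by the true Markov semigroup and no stability of the truncated expansion is needed.

A term of order $k$ is a sum of up to $k^{O(k)}$ singular integrals in dimension $O(k)$. We evaluate the whole sum by a recursion over the parabolic scales of the heat kernel. At each scale the integration variables fall into clusters that do not interact at finer scales. Up to relabelling and translation there are only exponentially many clusters.

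Several of these ideas have predecessors. Step-by-step chaos expansions appear in \cite{LMR}, and compression of a measure after each step in \cite{LL}. Cutting each term of an expansion where few interactions occur is an idea of Arad, Kitaev, Landau and Vazirani \cite{AKLV} for spin chains. It leads to subpolynomial representations of thermal states on a fixed lattice \cite{KAA}, where neither arbitrarily fine scales nor unbounded fields occur. For regularised least squares in redundant families see \cite{AH}. Our decomposition of the heat kernel is that of the fast multipole method \cite{GR}. Diagrams at fixed vertex positions are summed in exponential time in \cite{Ro}, and separable approximations of propagators are used to integrate diagrams in \cite{KHSG}.

We close with the limits of the result. It concerns laws, and does not improve the strong rates of \cite{DGK,AGK}, whose assumptions on $f$ and $u_0$ are weaker than ours. The constants are large, so the scheme settles a question of complexity and is not meant to be implemented as it stands. It would be interesting to treat non-polynomial analytic $f$, multiplicative noise or higher dimensions, and to close the gap between \eqref{eq:headline} and the lower bound $\exp(cL^{1/3})$ of Proposition \ref{prop:lb}.

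\section{Set-up and Statement}\label{sec:setup}

Fix $T>0$, let $\T=\R/\Z$, and fix distinct points $x_1,\dots,x_d\in\T$. We write $\|\cdot\|_s$ for the norm of $L^s(\T)$, $P_t=e^{t\Delta}$ for the heat semigroup, and $p(t,x)$ for its kernel, with $p(t,x)=0$ for $t\le0$. The stochastic convolution is
\[
O_t(x)=\int_0^t\int_\T p(t-s,x-y)\,\xi(ds,dy).
\]

\begin{assumption}\label{asn}
\begin{enumerate}
\item[(a)] The function $f$ is a real polynomial of odd degree $q-1\ge3$ with negative leading coefficient.
\item[(b)] The initial condition $u_0$ is deterministic and real analytic.
\end{enumerate}
\end{assumption}

Under (a), equation \eqref{eq:SPDE} has a unique global mild solution for every initial condition in $C(\T)$, see \cite[Chapter~6]{Ce} or \cite[Section~3]{DGK}. We denote its Markov semigroup by $\bP_t$. For a signed measure $\mu$ on $C(\T)$ we write $\mu(\psi)=\int\psi\,d\mu$ and $\|\mu\|_{\TV}=\sup_{|\psi|\le1}|\mu(\psi)|$. Test functions are Borel and may be complex valued. Operators act on measures by $\mu A(\psi)=\mu(A\psi)$.

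The \emph{cost} of an algorithm is the number of its arithmetic operations, comparisons, and evaluations of $\exp,\log,\sin,\cos$ and $u_0$. There is no free precomputation.

The scheme depends on one large integer $L$. Put $\kappa=1/(2q)$ and
\begin{equation}\label{eq:param}
k=\Big\lceil\frac{3L}{\kappa\log L}\Big\rceil,\quad N=4k,\quad M=\lceil TL^{2-4\kappa}\rceil,\quad \tau=\frac TM,\quad h=\frac\tau N,\quad r=\lceil L^{1-\kappa/2}\rceil.
\end{equation}
Thus there are $M$ time steps, each divided into $N$ substeps of length $h$. We also use the balls
\[
B_j=\{v\in C(\T):\|v\|_q\le L^{1/q}(\log L)^j\},\qquad j\in\N.
\]

We first define the terms of the expansion. For $v\in C(\T)$ let
\[
X^v_t=P_tv+O_t,\qquad Z^v_t=\int_0^t\int_\T f(X^v_s(y))\,\xi(ds,dy),\qquad \langle Z^v\rangle_t=\int_0^t\|f(X^v_s)\|_2^2\,ds,
\]
and define $H_n$ by $e^{\lambda x-\lambda^2a/2}=\sum_{n\ge0}\lambda^nH_n(x,a)$. A \emph{word} of length $m\ge0$ is an element $\bn=(n_1,\dots,n_m)$ of $\N_0^m$. Its \emph{weight} is $|\bn|=\sum_in_i$. Set
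\begin{equation}\label{eq:D}
I^v_\bn=\prod_{i=1}^mH_{n_i}\big(Z^v_{ih}-Z^v_{(i-1)h},\langle Z^v\rangle_{ih}-\langle Z^v\rangle_{(i-1)h}\big),\qquad D_\bn\psi(v)=\E\big[\psi(X^v_{mh})I^v_\bn\big].
\end{equation}
One can think of $D_\bn$ as the part of the evolution in which $f$ acts $n_i$ times during the $i$-th substep. These operators preserve polynomial growth, and by the Markov property $D_\ba D_\bb=D_{\ba\bb}$, where $\ba\bb$ is the concatenation. Let $\cW$ be the set of words of length at most $N$ and weight at most $k$. Let $\cW_N$ consist of those of length exactly $N$, and put
\[
\bQ=\sum_{\bn\in\cW_N}D_\bn.
\]

By the \emph{coordinates} of a function we mean its coefficients in the orthonormal basis $1$, $\sqrt2\cos(2\pi nx)$, $\sqrt2\sin(2\pi nx)$, $n\ge1$. Let $\Gamma$ be the set of trigonometric polynomials of degree at most $L^3$ that have at most $2r$ nonzero coordinates, all lying in $L^{-4}\Z\cap[-L^4,L^4]$. For a real function or measure $\theta$ on $\T$, put $e_\theta(u)=e^{\im\langle\theta,u\rangle}$. The trial measures and test functions are the finite families
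\[
\cU=\big(\delta_vD_\bn:\ v\in(\Gamma\cap B_3)\cup\{u_0\},\ \bn\in\cW\big),\qquad \cV=\big(D_\bn e_\theta:\ \theta\in\Gamma,\ \bn\in\cW\big).
\]
For $w=(w^1,\dots,w^{M-1})$ with $w^n\in\R^\cU$, set $\pi_0[w]=\delta_{u_0}$ and $\pi_n[w]=\sum_{\mu\in\cU}w^n_\mu\,\mu$. Let $\hat w$ be the minimiser of the strictly convex quadratic function
\begin{equation}\label{eq:LS}
J(w)=\sum_{n=1}^{M-1}\Big(|w^n|^2+e^{2L}\sum_{g\in\cV}\big|\pi_n[w](g)-\pi_{n-1}[w](\bQ g)\big|^2\Big),
\end{equation}
where $|w^n|$ is the Euclidean norm. The data of this problem are the numbers $\mu(g)$ and $\mu(\bQ g)$ for $\mu\in\cU$, $g\in\cV$. We allow each of them to be replaced by an approximation with error at most $e^{-L}$. The output of the scheme is the signed measure
\[
\pi^L=\pi_{M-1}[\hat w]\,\bQ.
\]

Call a real function $v$ \emph{$L$-analytic} if $\|\partial^nv\|_\infty\le L^{6(n+1)}n!$ for all $n\ge0$. For large $L$ this holds for $u_0$ and for all elements of $\Gamma$. Call $\theta=\theta_0+\sum_{l=1}^d\zeta_l\delta_{x_l}$ \emph{admissible} if $\theta_0$ is $L$-analytic (and given by its point values) and $\zeta\in[-L^6,L^6]^d$.

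\begin{theorem}\label{thm:main}
Under Assumption \ref{asn} there are constants $C$ and $L_0$, depending only on $f,T,u_0,x_1,\dots,x_d$, such that the following holds for all $L\ge L_0$.
\begin{enumerate}
\item[(a)] One has $\|\operatorname{Law}(u_T)-\pi^L\|_{\TV}\le e^{-L+CL/\log L}$.
\item[(b)] A deterministic algorithm computes $\hat w$ at cost at most
\begin{equation}\label{eq:cost}
\exp\Big(C\,\frac{L\log\log L}{\log L}\Big).
\end{equation}
For any admissible $\theta$, it computes $\pi^L(e_\theta)$ to within $e^{-L}$ at the same cost.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections \ref{sec:error} and \ref{sec:cost}. Part (a) concerns the law of the whole profile $u_T$, and part (b) gives access to it through its Fourier transform. For finite dimensional marginals this yields an explicit density.

\begin{theorem}\label{thm:density}
Under Assumption \ref{asn}, the vector $(u_T(x_1),\dots,u_T(x_d))$ has a density $\varrho$. For all large $L$, a deterministic algorithm of cost \eqref{eq:cost} computes a trigonometric polynomial $\varrho^L$ with $O(L^{4d})$ terms such that
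\[
\big\|\varrho-\one_{[-\pi L,\pi L]^d}\,\varrho^L\big\|_{L^1(\R^d)}\le e^{-L/2}.
\]
In particular, for every $\gamma>0$, an $L^1$ error $\eps\in(0,1)$ is achieved at cost $C_\gamma\eps^{-\gamma}$.
\end{theorem}

The proof is in Section \ref{sec:density}.

\begin{remark}
Since $\varrho^L$ can be integrated exactly over rectangles, probabilities such as $\p(u_T(x_1)>0,\,u_T(x_2)<0)$ are computed with the same accuracy and cost. No smoothness of the observable is needed.
\end{remark}

By Proposition \ref{prop:tail} and Corollary \ref{cor:fb} below, one linear space of measures of dimension $\exp(CL/\log L)$ approximates $\operatorname{Law}(u_T)$ for all initial conditions with $\|u_0\|_\infty\le1$ simultaneously. Already for the linear equation, such a space cannot have dimension polynomial in $L$.

\begin{proposition}\label{prop:lb}
Let $\mathcal E$ be a linear space of signed measures on $C(\T)$. Suppose that for every trigonometric polynomial $v$ with $\|v\|_\infty\le1$, the law of $X^v_T$ is within $e^{-L}$ of $\mathcal E$ in total variation. Then $\dim\mathcal E\ge\exp(cL^{1/3})$ for large $L$, where $c=c(T)>0$.
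\end{proposition}

\begin{proof}
For $K\in\N$ and $S\subset\{1,\dots,K\}$, let $\gamma_S$ be the law of $X^v_T$ with $v=K^{-1}\sum_{j\in S}\cos(2\pi j\cdot)$, and let $\psi_S(u)=\prod_{j\in S}\operatorname{sgn}\langle u,\cos(2\pi j\cdot)\rangle$. The coordinates of $O_T$ are independent centred Gaussians. Hence $\gamma_S(\psi_{S'})=\one_{S'\subset S}\prod_{j\in S'}\eps_j$ with $\eps_j\ge e^{-CK^2}$. The matrix
\[
\sum_{S''\subset S}(-1)^{|S\setminus S''|}\gamma_{S''}(\psi_{S'}),\qquad S,S'\subset\{1,\dots,K\},
\]
is therefore diagonal, with diagonal entries at least $e^{-CK^3}$. Replacing each $\gamma_{S''}$ by an approximation from $\mathcal E$ changes the entries by at most $2^{K+1}e^{-L}$. For $K=\lfloor c'L^{1/3}\rfloor$ with small $c'$ the new matrix is strictly diagonally dominant, so $\dim\mathcal E\ge2^K$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on Assumption \ref{asn} holds, $L$ is large, and the constants $C,c>0$ depend only on $f,T,u_0,x_1,\dots,x_d$. A quantity is \emph{moderate} if its modulus is at most $e^{Ck}$, and \emph{negligible} if its modulus is at most $e^{Ck-L}$. We write $a\approx b$ if $a-b$ is negligible. A sum of a moderate number of negligible terms with moderate coefficients is negligible. Since $r\log L\le k$, the numbers
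\[
M,\qquad L^{Cr},\qquad |\cW|\le(N+1)2^{N+k},\qquad |\Gamma|\le L^{Cr},\qquad|\cU|,\qquad|\cV|
\]
are all moderate. By contrast, $L^k$ is not moderate, but it is at most $e^{CL}$. As $N\le L$, we have
\begin{equation}\label{eq:h}
\tfrac12L^{-2+4\kappa}\le\tau\le L^{-2+4\kappa},\qquad h\ge\tfrac12L^{-3+4\kappa}\ge L^{-3}.
\end{equation}

For a continuous martingale $Z$ with $Z_0=0$, the process $H_n(Z,\langle Z\rangle)$ is its $n$-fold iterated It\^o integral. The coefficients of $H_n$ have modulus at most $1$, so
\begin{equation}\label{eq:hermite}
|H_n(x,a)|\le(|x|+|a|^{1/2})^n,\qquad x,a\in\C.
\end{equation}

We use the classical fact that \eqref{eq:SPDE} is a gradient system (see \cite[Section~8.6]{DPZ} and \cite[Chapter~2]{Be}). That is, if $U'=f$ and $\nu_0$ is the centred Gaussian measure on $C(\T)$ with covariance $\frac12(1-\Delta)^{-1}$, then the probability measure
\[
\nu(dv)\propto\exp\Big(\int_\T\big(2U(v)+v^2\big)\,dx\Big)\nu_0(dv)
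\]
is invariant for $\bP_t$.

\begin{proposition}\label{prop:tail}
For all $t\ge0$ and $K>0$,
\[
\p(\|u_t\|_q>K)\le Ce^{-cK^q},\qquad \p(\|u_t\|_\infty>K)\le Ce^{-cK^2},
\]
where the constants depend on $u_0$ only through a bound on $\|u_0\|_\infty$. In particular $\p(u_t\notin B_1)\le e^{-L}$.
\end{proposition}

\begin{proof}
Both bounds hold under $\nu$, by $d\nu/d\nu_0\le C\exp(-c\|v\|_q^q)$ and Fernique's theorem. Let $\bar u$ solve \eqref{eq:SPDE} with the same noise and an independent initial condition of law $\nu$. The event $E=\{\min\bar u_0>\|u_0\|_\infty\}$ is independent of $u$, and $\p(E)>0$ because $\nu$ has full support. The difference $\bar u-u$ solves a heat equation with a bounded potential, so $u_t\le\bar u_t$ on $E$. For either norm, this gives $\p(\|u_t^+\|>K)\,\p(E)\le\nu(\|v\|>K)$. The negative part is treated in the same way.
\end{proof}

Next we set up the multiscale decomposition used in Section \ref{sec:cost}. Choose $t_*\in(1/4,1]$ such that $t_*/h$ is a power of $4$, and put $\cO=[0,t_*)\times\T$. The \emph{cells} of level $j\ge0$ are the $8^j$ half-open rectangles of the regular partition of $\cO$ with sides $t_*4^{-j}$ and $2^{-j}$. Two cells of the same level are \emph{adjacent} if their closures meet. In particular, a cell is adjacent to itself, and adjacent cells have adjacent parents. Each cell carries affine \emph{local coordinates} in $[-1,1]^2$.

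We say that a function $g$ on $[-1,1]^n$, $n\le4$, has \emph{Gevrey size} $K$ if $|\partial^\alpha g|\le KC^{|\alpha|+1}(|\alpha|!)^2$ for all $\alpha$. By the Leibniz rule, the sizes multiply in a product of boundedly many functions. Let $\mathsf I_m$ be tensor product interpolation at the Chebyshev points, of degree $m^2$ in each variable. Put $\mathsf J_m=\mathsf I_m-\mathsf I_{m-1}$ for $m\ge0$, with $\mathsf I_{-1}=0$. The following standard facts are proved in the Appendix.

\begin{proposition}\label{prop:gevrey}
\begin{enumerate}
\item[(a)] If $g$ has Gevrey size $K$, then $g=\sum_{m\ge0}\mathsf J_mg$ and $|\mathsf J_mg|\le CKe^{-cm}$.
\item[(b)] If $Q,Q'$ are non-adjacent cells of level $j$, then $(z,z')\mapsto p(z-z')$ has Gevrey size $2^j$ in the local coordinates of $Q\times Q'$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem \ref{thm:main} (a)}\label{sec:error}

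The proof has three steps. Lemma \ref{lem:short} controls the expansion over a few time steps. Proposition \ref{prop:compress}, the core of the argument, gives the approximation of low rank. It implies that $\cU$ approximates all relevant laws and $\cV$ all relevant solutions of the backward equation (Corollary \ref{cor:fb}). The theorem then follows by duality.

\begin{lemma}\label{lem:short}
Let $j\le6$, $v\in B_j$ and $|\psi|\le1$. Let $\ba,\bb$ be words such that $\ba\bb$ has length at most $3N$ and weight at most $3k$. Then
\begin{enumerate}
\item[(a)] $\|I^v_\ba\|_{L^2(\Omega)}\le e^{CL}$, and $D_\ba\psi(v)$ is moderate;
\item[(b)] $D_\ba\big(\one_{B_{j+1}^c}D_\bb\psi\big)(v)\approx0$;
\item[(c)] $\bP_\tau\psi(v)\approx\bQ\psi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $v$ and put $p_0=L^{1+\kappa}$. From $\|P_sv\|_\infty\le Cs^{-1/(2q)}\|v\|_q$ and $\|P_sv\|_q\le\|v\|_q$ we get
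\[
\int_0^{3\tau}\|P_sv\|_{2q-2}^{2q-2}\,ds\le C\tau^{1/2+1/q}\|v\|_q^{2q-2}\le L^{1-5\kappa}(\log L)^C,
\]
using $q\ge4$ and $1/q=2\kappa$. For $t\le3\tau$ the variance of $O_t(x)$ is at most $C\sqrt\tau$. Its $L^{2qp_0}(\Omega)$ norm is therefore at most $C(p_0\sqrt\tau)^{1/2}\le CL^{3\kappa/2}$. Since $\tau L^{3\kappa(q-1)}\le1$, Minkowski's inequality gives
\begin{equation}\label{eq:moments}
\|\langle Z\rangle_{3\tau}\|_{L^{p_0}(\Omega)}\le e^{-1}L^{1-\kappa},\qquad \big\|\|O_t\|_q\big\|_{L^{p_0}(\Omega)}\le e^{-1}L^{1/q}.
\end{equation}
Let $\sigma$ be the first time at which $\langle Z\rangle$ reaches $L^{1-\kappa}$. By Markov's inequality,
\begin{equation}\label{eq:bad}
\p(\sigma\le3\tau)\le e^{-p_0},\qquad \p(X_t\notin B_{j+1})\le e^{-p_0}\quad\text{for }t\le3\tau.
\end{equation}
By \eqref{eq:moments} and the Burkholder--Davis--Gundy inequality, the increments of $Z$ and $\langle Z\rangle$ on $[0,3\tau]$ have $L^{6k}(\Omega)$ norms at most $L^C$. So \eqref{eq:hermite} and H\"older's inequality bound the $L^2(\Omega)$ norms of $I_\ba$ and $I_{\ba\bb}$ by $L^{Ck}\le e^{CL}$. The modulus of the quantity in (b) is at most $\E[|I_{\ba\bb}|\one_{X_t\notin B_{j+1}}]$ for some $t\le3\tau$, hence at most $e^{CL-p_0/2}$. This proves (b).

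Let $Z^\sigma$ be the stopped martingale and $I^\sigma_\bn$ the corresponding version of $I_\bn$. For a deterministic complex step function $\lambda$ with $|\lambda|=\rho$, let $\mathcal E(\lambda)$ be the stochastic exponential of $\int\lambda\,dZ^\sigma$. Then $|\mathcal E(\lambda)|^2=\mathcal E(2\operatorname{Re}\lambda)\exp(\rho^2\langle Z^\sigma\rangle)$, so $\E|\mathcal E(\lambda)_t|^2\le\exp(\rho^2L^{1-\kappa})$. The $I^\sigma_\bn$ are the Taylor coefficients of $\mathcal E(\lambda)$ with respect to the values of $\lambda$ on the substeps. Cauchy's formula yields
\begin{equation}\label{eq:cauchy}
\|I^\sigma_\ba\|_{L^2(\Omega)}\le e^{L^{1-\kappa}/2},\qquad \Big\|\sum_{\bn\in\N_0^N,\,|\bn|=n}I^\sigma_\bn\Big\|_{L^2(\Omega)}\le\rho^{-n}e^{\rho^2L^{1-\kappa}/2},
\end{equation}
where for the second bound $\lambda$ is taken constant. Thus $\E|I_\ba|\le e^{L^{1-\kappa}/2}+e^{CL-p_0/2}$, which completes (a).

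Under the measure $\mathcal E(1)_\tau\,\p$, Girsanov's theorem shows that $X$ solves \eqref{eq:SPDE} up to time $\sigma\wedge\tau$. By uniqueness,
\[
\big|\bP_\tau\psi(v)-\E[\psi(X_\tau)\mathcal E(1)_\tau]\big|\le2\,\E[\mathcal E(1)_\tau\one_{\sigma\le\tau}]\approx0.
\]
With $\rho=L^{\kappa/2}$ in \eqref{eq:cauchy}, the $L^2(\Omega)$ distance between $\mathcal E(1)_\tau$ and $\sum_{\bn\in\cW_N}I^\sigma_\bn$ is at most $L^{-\kappa k/2}e^{L/2}\le e^{-L}$. Finally $\E|I_\bn-I^\sigma_\bn|\le e^{CL-p_0/2}$ by \eqref{eq:bad}. This proves (c).
\end{proof}

Put $\ell=\lceil L^{1-\kappa}\rceil$ and $\eta=(\ell+1)h$. A word is \emph{light} if it has length $\ell+1$, first letter $0$, and weight at most $\ell$. Every $\bn\in\cW_N$ contains a light subword. Indeed, among the positions $i\le3k$, at most $k$ have $n_i\ne0$, and at most $k$ have $n_{i+1}+\dots+n_{i+\ell}>\ell$. Also $3k+\ell\le N$.

\begin{lemma}\label{lem:entire}
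Let $\bs$ be light, $|\psi|\le1$ and $F=D_\bs\psi$. The restriction of $F$ to any finite dimensional subspace of $C(\T)$ extends to an entire function on its complexification. For real $u$ and complex $z$ one has
\[
|F(u+z)|\le\big(L(1+\|P_hu\|_\infty+\|P_hz\|_\infty)\big)^{C\ell}\exp\big(\eta^{-1}\|P_{\eta/2}z\|_2^2\big).
\]
\end{lemma}

\begin{proof}
First let $z$ be real, and put $\gamma_t=2\eta^{-1}\one_{[\eta/2,\eta]}(t)P_tz$. The shift $\xi\mapsto\xi-\gamma$ turns $X^{u+z}_t$, $t\le\eta$, into
\[
\tilde X_t=X^u_t+\min(1,2-2t/\eta)P_tz,
\]
and $\tilde X_\eta=X^u_\eta$ does not depend on $z$. By the Cameron--Martin formula,
\[
F(u+z)=\E\Big[\psi(X^u_\eta)\,\tilde I\,\exp\Big(\xi(\gamma)-\frac12\iint\gamma^2\Big)\Big].
\]
Here $\tilde I$ is the product in \eqref{eq:D} for the word $\bs$, with $Z$ replaced by $\iint f(\tilde X)(\xi-\gamma)$ and $\langle Z\rangle$ by $\iint f(\tilde X)^2$. It is a polynomial in $z$, so the right-hand side is entire in $z$. The extensions obtained for different $u$ agree by the identity theorem.

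Now let $z$ be complex and $K=L(1+\|P_hu\|_\infty+\|P_hz\|_\infty)$. As $\bs$ begins with $0$, only times $t\ge h$ enter $\tilde I$. For these times $|\tilde X_t-O_t|\le K$ and $|\gamma_t|\le K^4$. As in the previous proof, \eqref{eq:hermite} gives $\|\tilde I\|_{L^2(\Omega)}\le K^{C\ell}$. The exponential has $L^2(\Omega)$ norm $\exp(\frac12\iint|\gamma|^2)\le\exp(\eta^{-1}\|P_{\eta/2}z\|_2^2)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:compress}
Let $\bc\in\cW$ begin with a light word and let $|\psi|\le1$.
\begin{enumerate}
\item[(a)] There are moderate coefficients $c_\theta$ such that $D_\bc\psi\approx\sum_{\theta\in\Gamma}c_\theta e_\theta$ uniformly on $B_5$.
\item[(b)] There are real Borel functions $a_v$ on $B_2$, uniformly moderate and independent of $\bc$ and $\psi$, such that
\[
D_\bc\psi(u)\approx\sum_{v\in\Gamma\cap B_3}a_v(u)\,D_\bc\psi(v)\qquad\text{uniformly in }u\in B_2.
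\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bc=\bs\bb$ with $\bs$ light. By Lemma \ref{lem:short}, the function $\psi'=\one_{B_6}D_\bb\psi$ is uniformly moderate, and $D_\bc\psi\approx D_\bs\psi'$ on $B_5$. By linearity, it suffices to prove both claims for $F=D_\bs\psi$ with $|\psi|\le1$.

\emph{Step 1: reduction to finitely many modes.} Let $\Pi_n$ be the projection onto trigonometric polynomials of degree at most $n$. Let $u\in B_5$, $u'=\Pi_{L^3}u$ and $z=u-u'$. All coordinates of $u$ are bounded by $L$, so \eqref{eq:h} gives $\|u'\|_\infty\le L^5$ and $\|P_hz\|_\infty\le e^{-L^3}$. By Lemma \ref{lem:entire} and $\eta/2\ge h$, the function $\zeta\mapsto F(u'+\zeta z)$ is moderate on the disc $|\zeta|\le e^L$. The Schwarz lemma gives $F(u)\approx F(u')$.

\emph{Step 2: low degree in the high modes.} Write $F(x,y)$ for $F$ on the range of $\Pi_{L^3}$. Here $x$ collects the $2\ell+1$ coordinates of frequency at most $\ell$, and $y$ the remaining ones. Let $\mathcal D$ be the set of complex $x$ within distance $L^{-2}$ of $[-3L,3L]^{2\ell+1}$ in the maximum norm, and put $\rho=\exp(L^\kappa)$. For $x\in\mathcal D$ and $|y|_\infty\le\rho$, apply Lemma \ref{lem:entire} with $u=(x^\circ,0)$ and $z=(x-x^\circ,y)$, where $x^\circ$ is a nearest point of the cube. Since $\ell^2\eta\ge\ell^3h\ge L^\kappa/2$,
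\[
\eta^{-1}\|P_{\eta/2}z\|_2^2\le L^3\big(L^{-3}+2L^3\rho^2e^{-4\pi^2\ell^2\eta}\big)\le2.
\]
Therefore
\begin{equation}\label{eq:growth}
|F(x,y)|\le\big(L(1+|y|_\infty)\big)^{C\ell}\qquad\text{for }x\in\mathcal D,\ |y|_\infty\le\rho.
\end{equation}
Let $F^r(x,y)=\sum_{|\beta|\le r}F_\beta(x)y^\beta$ be the Taylor polynomial in $y$ of total degree $r$. It has at most $L^{Cr}$ terms, and the $F_\beta$ are moderate on $\mathcal D$ by \eqref{eq:growth} and Cauchy's estimate. For $x\in\mathcal D$ and $|y|_\infty\le L$, Cauchy's estimate for $\zeta\mapsto F(x,\zeta y)$ on $|\zeta|\le\rho/L$ gives
\begin{equation}\label{eq:Fr}
|F(x,y)-F^r(x,y)|\le(2L\rho)^{C\ell}(L/\rho)^r\le\exp\big(CL-\tfrac12L^{1+\kappa/2}\big)\approx0.
\end{equation}

\emph{Step 3: proof of (a).} Let $\chi$ be the convolution of $\one_{[-2L,2L]}$ with $L$ copies of $\frac12\one_{[-1,1]}$. Then $\chi=1$ on $[-L,L]$, $\chi=0$ outside $[-3L,3L]$, and $|\chi^{(n)}|\le1$ for $n\le L$. The term $F_\beta(x)y^\beta$ depends on at most $2\ell+1+r\le2r$ variables. Multiply it by $\chi$ in each of these variables, and extend the product with period $2\pi L^4$ to a function $G$. Cauchy's estimate on $\mathcal D$ and the Leibniz rule give $|\partial_i^LG|\le e^{Ck}(2L^3)^L$ for each variable. So the Fourier coefficient of $G$ at a frequency $\theta$, which has entries in $L^{-4}\Z$, is at most
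\[
e^{Ck}\min\big(1,(2L^3/|\theta|_\infty)^L\big).
\]
The frequencies with $|\theta|_\infty>L^4$ contribute at most $e^{Ck}\sum_{n>L^8}(3n)^{2r}(2L^7/n)^L\approx0$. The other frequencies are the coordinate vectors of elements of $\Gamma$. Summing over $\beta$ and using Step 1 and \eqref{eq:Fr} proves (a).

\emph{Step 4: proof of (b).} Let $u\in B_2$, let $(x,y)$ be the coordinates of $\Pi_{L^3}u$, and put $\delta=L^{-4}$. Write $x=x^0+\delta s$ and $y=\delta s'$, where $x^0$ has entries in $\delta\Z$ and $s$ has entries in $[0,1)$. Let $G$ now be the Taylor polynomial of $F^r$ in its first argument, at $x^0$ and of total degree $k$. If $|x'-x^0|_\infty\le L^{-3}$ and $|y'|_\infty\le L$, then Cauchy's estimate on $\mathcal D$ gives
\begin{equation}\label{eq:taylor}
|F^r(x',y')-G(x',y')|\le e^{Ck}L^{-k}\approx0.
\end{equation}
Newton's formula, with forward differences $\nabla$ of step $\delta$, is exact for $G$:
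\[
G(x,y)=\sum_{|\alpha|\le k,\ |\beta|\le r}\binom s\alpha\binom{s'}\beta\,\nabla_x^\alpha\nabla_y^\beta G(x^0,0).
\]
This sum has at most $(k+1)^{2\ell+1}L^{Cr}$ terms. We have $|\binom s\alpha|\le1$ and $|\binom{s'}\beta|\le L^{5r}$, and the absolute values of the coefficients of each difference sum to at most $2^{k+r}$. Hence $G(x,y)=\sum_va_v(u)G(v)$ with moderate coefficients that depend only on $u$, in a Borel way. The nodes are $v=(x^0+\delta\alpha,\delta\beta)$ with $|\alpha|\le k$ and $|\beta|\le r$.

These nodes belong to $\Gamma$ and satisfy $\|v-\Pi_\ell u\|_\infty\le1$. By the theorem of M.~Riesz, $\|\Pi_\ell u\|_q\le C\|u\|_q$, so they belong to $B_3$ as well. Finally, \eqref{eq:Fr} and \eqref{eq:taylor} allow us to replace $G$ by $F$, both at $(x,y)$ and at the nodes. With Step 1 this proves (b).
\end{proof}

\begin{corollary}\label{cor:fb}
\begin{enumerate}
\item[(a)] If $|\psi|\le1$, then $\bP_\tau\psi\approx\sum_{g\in\cV}c_g\,g$ uniformly on $B_4$, with moderate $c_g$.
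\item[(b)] If $\pi$ is a probability measure with $\pi(B_1^c)\le e^{-L}$, then $\|\pi\bP_\tau-\sum_{\mu\in\cU}w_\mu\mu\|_{\TV}\approx0$ with moderate real $w_\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Split each $\bn\in\cW_N$ as $\bn=\ba\bc$, where $\bc$ begins with a light word. Then $\ba,\bc\in\cW$. By Lemma \ref{lem:short} (c), it suffices to treat each $D_\bn$ in place of $\bP_\tau$. On $B_4$, Lemma \ref{lem:short} and Proposition \ref{prop:compress} (a) give
\[
D_\bn\psi\approx D_\ba(\one_{B_5}D_\bc\psi)\approx\sum_\theta c_\theta D_\ba(\one_{B_5}e_\theta)\approx\sum_\theta c_\theta D_\ba e_\theta.
\]
This proves (a). Similarly, uniformly in $|\psi|\le1$,
\[
\int_{B_1}D_\bn\psi\,d\pi\approx\int_{B_1}D_\ba(\one_{B_2}D_\bc\psi)\,d\pi\approx\sum_{v\in\Gamma\cap B_3}\Big(\int_{B_1}D_\ba(\one_{B_2}a_v)\,d\pi\Big)\,\delta_vD_\bc(\psi).
\]
The coefficients in brackets are real, moderate and independent of $\psi$. This proves (b).
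\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
Let $\mu\in\cU$ and $|\psi|\le1$. Note that $\delta_{u_0}\in\cU$ and $u_0\in B_3$. By Lemma \ref{lem:short} with $j=3$, the measures $\mu$ and $\mu\bQ$ have moderate total variation, and
\begin{equation}\label{eq:loc}
\mu(\phi)\approx\mu(\one_{B_4}\phi),\qquad\mu\bQ(\phi)\approx\mu\bQ(\one_{B_4}\phi)\qquad\text{for }\phi\in\{\psi,\bQ\psi\}\cup\cV.
\end{equation}
Together with Lemma \ref{lem:short} (c) for $j=4$, this implies
\begin{equation}\label{eq:PQ}
\|\mu\bQ-\mu\bP_\tau\|_{\TV}\approx0.
\end{equation}

We first show that $\min J$ is moderate. Let $m_n=\operatorname{Law}(u_{n\tau})=m_{n-1}\bP_\tau$. By Proposition \ref{prop:tail} and Corollary \ref{cor:fb} (b), there is a moderate $w$ with $\|\pi_n[w]-m_n\|_{\TV}\approx0$ for all $0\le n<M$. For $g\in\cV$, the function $\bar g=\one_{B_4}g$ is uniformly moderate by Lemma \ref{lem:short} (a). So \eqref{eq:loc} and \eqref{eq:PQ} give
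\[
\pi_n[w](g)\approx m_n(\bar g)=m_{n-1}(\bP_\tau\bar g)\approx\pi_{n-1}[w](\bQ\bar g)\approx\pi_{n-1}[w](\bQ g).
\]
Thus $J(w)$ is moderate, also when the data in \eqref{eq:LS} are perturbed by $e^{-L}$. Hence $J(\hat w)$ is moderate. It follows that $\hat w$ is moderate, and that the measures $\hat\pi_n=\pi_n[\hat w]$ satisfy
\begin{equation}\label{eq:res}
\hat\pi_n(g)\approx\hat\pi_{n-1}(\bQ g),\qquad g\in\cV,\quad1\le n<M.
\end{equation}

Now put $\psi_n=\bP_{(M-n)\tau}\psi$, so that $|\psi_n|\le1$. For $1\le n<M$, Corollary \ref{cor:fb} (a) gives $\psi_n=\bP_\tau\psi_{n+1}\approx\sum_gc_g\,g$ on $B_4$. By \eqref{eq:loc}, \eqref{eq:res} and \eqref{eq:PQ},
\[
\hat\pi_n(\psi_n)\approx\sum_gc_g\,\hat\pi_n(g)\approx\sum_gc_g\,\hat\pi_{n-1}(\bQ g)\approx\hat\pi_{n-1}(\bQ\psi_n)\approx\hat\pi_{n-1}(\psi_{n-1}).
\]
The errors are uniform in $n$ and $\psi$, and $M$ is moderate. Summing over $n$ and using \eqref{eq:PQ} once more,
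\[
\pi^L(\psi)\approx\hat\pi_{M-1}(\psi_{M-1})\approx\hat\pi_0(\psi_0)=\E\psi(u_T).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main} (b)}\label{sec:cost}

The cost estimate rests on the following statement.

\begin{proposition}\label{prop:entries}
Let $v\in\Gamma\cup\{u_0\}$, let $\theta$ be admissible, and let $\bn$ be a word of length at most $3N$ and weight at most $3k$. Then $D_\bn e_\theta(v)$ can be computed to within $e^{-2L}$ at cost \eqref{eq:cost}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
The families $\cU$ and $\cV$ can be listed at moderate cost. To test whether $v\in\Gamma$ lies in $B_3$, note that $q$ is even, so $\|v\|_q^q$ is the mean of a trigonometric polynomial. Each datum in \eqref{eq:LS} is a sum of a moderate number of terms covered by Proposition \ref{prop:entries}. The minimiser $\hat w$ solves a positive definite linear system of moderate size. We saw above that $\hat w$ is moderate, so the proposition also gives $\pi^L(e_\theta)$ to within $e^{-L}$.
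\end{proof}

To prove the proposition, we write $D_\bn e_\theta(v)$ in terms of deterministic integrals (Lemma \ref{lem:graphs}), replace the integrands by piecewise polynomials (Lemma \ref{lem:trunc}), and integrate these exactly (Lemma \ref{lem:dp}).

Let $t\le3\tau<t_*$ be $h$ times the length of $\bn$, and call the points $z_l^*=(t,x_l)$ \emph{poles}. On $\cO$ define $a(s,x)=P_sv(x)$ and $b=b_0+\dots+b_d$, where
\[
b_0(s,x)=\im\one_{s<t}P_{t-s}\theta_0(x),\qquad b_l(z)=\im\zeta_l\,p(z_l^*-z)\quad\text{for }1\le l\le d.
\]
Then $\im\langle\theta,O_t\rangle=\xi(b)$. Let $\omega$ be a function of time that is constant on each substep $[(i-1)h,ih)$ and bounded by $L$. A \emph{type} is one of the following triples $(w,\iota,o)$, with $0\le\iota<q$ and $0\le l\le d$:
\begin{align*}
\text{drift types:}&\quad\big(\omega f^{(\iota)}(a),\iota,1\big),\quad\big(\omega f^{(\iota)}(a)\,b_l,\iota,0\big);\\
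\text{noise types:}&\quad(1,0,2),\quad(b_l,0,1).
\end{align*}
For fixed $\omega$, the number of types is bounded by a constant. Given a finite set $V$ of vertices with types $(w_i,\iota_i,o_i)$, all for the same $\omega$, put
\begin{equation}\label{eq:I}
\cI=\int_{\cO^V}\Big[\prod_{i\in V}\lambda_i^{\iota_i}\Big]\ \prod_{i\in V}\frac{w_i(z_i)}{o_i!}\Big(\sum_{i'\ne i}\lambda_{i'}\,p(z_{i'}-z_i)\Big)^{o_i}dz.
\end{equation}
The square bracket extracts the coefficient of a monomial in the formal variables $\lambda_i$. Thus $\cI$ is a sum over at most $|V|^{2|V|}$ directed multigraphs without loops, in which vertex $i$ has $o_i$ outgoing and $\iota_i$ incoming edges. The proof of Lemma \ref{lem:trunc} will show that these integrals converge absolutely.

\begin{lemma}\label{lem:graphs}
Let $c_0=\E e_\theta(X^v_t)$. Then $D_\bn e_\theta(v)$ equals $c_0$ times a linear combination of a moderate number of integrals \eqref{eq:I} with $|V|\le3qk$. The coefficients are explicit and bounded by $1$.
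\end{lemma}

\begin{proof}
Let $n=|\bn|$, and list the substeps in increasing order as $S_1,\dots,S_n$, the $i$-th substep being repeated $n_i$ times. Then $I^v_\bn$ is the iterated integral of $dZ^v$ over $\{s_1<\dots<s_n,\ s_i\in S_i\}$. We remove the stochastic integrals one at a time, starting with the outermost. For this we use the duality
\[
\E\Big[G\int Y(z)\,\xi(dz)\Big]=\int\E\big[Y(z)\,\mathsf D_zG\big]dz,
\]
valid for square integrable predictable $Y$ and $G\in\mathbb D^{1,2}$, where $\mathsf D$ is the Malliavin derivative \cite[Section~1.3]{Nu}.

Write $f(X^v(z_i))=f(\partial_{\lambda_i})e^{\lambda_iX^v(z_i)}|_{\lambda_i=0}$ and $g(z)=\sum_{i\le n}\lambda_ip(z_i-z)$. The derivative $\mathsf D_{z_i}$ multiplies $e_\theta(X_t^v)\prod_{i'>i}e^{\lambda_{i'}X^v(z_{i'})}$ by $b(z_i)+g(z_i)$, because $p$ vanishes at nonpositive times. After $n$ steps, only the expectation of the exponential of a Gaussian variable is left. We obtain
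\[
D_\bn e_\theta(v)=\frac{c_0}{\prod_in_i!}\,\Phi(\one_{S_1},\dots,\one_{S_n}),
\]
where $\Phi$ is the symmetric multilinear form
\begin{multline*}
\Phi(\omega_1,\dots,\omega_n)=\int_{\cO^n}\prod_{i\le n}\omega_i(z_i)\,f\big(a(z_i)+\partial_{\lambda_i}\big)\\
\Big\{\prod_{i\le n}\big(b(z_i)+g(z_i)\big)\exp\int_\cO\big(bg+\tfrac12g^2\big)\Big\}\Big|_{\lambda=0}dz.
\end{multline*}
By polarisation,
\[
\Phi(\one_{S_1},\dots,\one_{S_n})=\frac1{n!}\sum_{A\subset\{1,\dots,n\}}(-1)^{n-|A|}\Phi(\omega_A,\dots,\omega_A),\qquad\omega_A=\sum_{i\in A}\one_{S_i}.
\]
Next, $f(a+\partial_\lambda)|_{\lambda=0}=\sum_{\iota<q}f^{(\iota)}(a)[\lambda^\iota]$. Expand the exponential into its power series. The term of order $n'$ introduces $n'$ vertices of noise type. It has degree at least $n'$ in $\lambda$, so only $n'\le(q-1)n$ contributes. Multiplying out amounts to choosing a type for each vertex, for which there are at most $C^{n+n'}$ possibilities.
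\end{proof}

The polarisation step matters for the cost: it makes vertices from different substeps indistinguishable.

We now decompose each factor in \eqref{eq:I} into \emph{pieces}, indexed by a level $j\ge1$ and by $m\ge0$. On every pair of non-adjacent cells of level $j$ with adjacent parents, let $p_{j,m}(z,z')$ be $\mathsf J_m$ applied to $p(z-z')$ in local coordinates. Put $p_{j,m}=0$ elsewhere. Each pair $z\ne z'$ lies in exactly one such pair of cells, so $p(z-z')=\sum_{j,m}p_{j,m}(z,z')$. A cell has volume at most $8^{-j}$ and belongs to boundedly many such pairs. Hence, by Proposition \ref{prop:gevrey},
\begin{equation}\label{eq:pjm}
\sup_z\|p_{j,m}(z,\cdot)\|_{L^2(\cO)}+\sup_{z'}\|p_{j,m}(\cdot,z')\|_{L^2(\cO)}\le C2^{-j/2}e^{-cm}.
\end{equation}

Call a weight $w$ \emph{singular} if it contains a factor $b_l$ with $l\ge1$, and \emph{regular} otherwise. Let $j_0$ be minimal with $2^{j_0}\ge L^6$. Each cell of level at least $j_0$ lies within one substep. On such a cell $a$ and $b_0$ have Gevrey size $L^6$, because $v$ and $\theta_0$ are $L$-analytic and $\partial_sP_s=\partial_x^2P_s$.

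For a regular weight, put $w_{j_0,m}=\mathsf J_mw$ on each cell of level $j_0$, and $w_{j,m}=0$ for $j\ne j_0$. For a singular weight with pole $z^*$, let $Q^*_j$ be the cell of level $j$ containing $z^*$. We tile $\cO\setminus\{z^*\}$ by the following cells:
\begin{itemize}
\item the cells of level $j_0$ that are not adjacent to $Q^*_{j_0}$;
\item for $j>j_0$, the boundedly many cells of level $j$ that are not adjacent to $Q^*_j$, but whose parent is adjacent to $Q^*_{j-1}$.
\end{itemize}
On the tiles of level $j$, where $w$ has Gevrey size $L^C2^j$, put $w_{j,m}=\mathsf J_mw$. Elsewhere put $w_{j,m}=0$. In both cases $w=\sum_{j,m}w_{j,m}$ almost everywhere, and
\begin{equation}\label{eq:wjm}
\|w_{j,m}\|\le L^C2^{-j/2}e^{-cm},
\end{equation}
with the norm of $L^\infty(\cO)$ for regular weights and of $L^2(\cO)$ for singular ones.

Give each piece the \emph{price} $j+4m$, and put $R=\lceil L\log L\rceil$. Expand all factors of \eqref{eq:I} into pieces, and let $\cI_R$ be the sum of the terms whose total price is at most $R$.

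\begin{lemma}\label{lem:trunc}
If $|V|\le3qk$, then $|\cI-\cI_R|\le e^{-3L}$. This remains true if the values of $p$ and of the weights at the interpolation nodes are only known to within $e^{-L^2}$.
\end{lemma}

\begin{proof}
Fix a graph, and a piece for each edge and each weight. We claim that the integral of the modulus of their product is at most the product of their norms in \eqref{eq:pjm} and \eqref{eq:wjm}.

Bound the regular weights by their suprema. A noise vertex has no incoming edge and appears in exactly two of the remaining factors, so we integrate it out by the Cauchy--Schwarz inequality. Each drift vertex has either one outgoing edge or one singular weight. As long as some vertex has no incoming edge, we integrate it out, using $|\cO|\le1$. When this stops, every remaining vertex has at least one incoming and at most one outgoing edge. So what remains is a disjoint union of cycles of length at least $2$. The integral over such a cycle is at most the product of the Hilbert--Schmidt norms of its kernels, which are dominated by the norms in \eqref{eq:pjm}. This proves the claim.

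There are at most $3|V|$ factors, and a piece has norm at most $L^Ce^{-c(j+4m)}$. Summing over the graphs and over the choices of pieces with total price above $R$,
\[
|\cI-\cI_R|\le|V|^{2|V|}L^{C|V|}e^{-cR/2}\le e^{CL-(c/2)L\log L}.
\]
Errors of size $e^{-L^2}$ at the nodes change a piece of price at most $R$ by at most $e^{-L^2/2}e^{-c(j+4m)}$, uniformly. By the same estimate, they change $\cI_R$ by at most $e^{CL-L^2/2}$.
\end{proof}

The heat kernel can be evaluated to this accuracy at cost $L^C$ by the method of images. We use the same approximate values for translated pairs of cells. The functions $a$ and $b_0$ can be evaluated at cost $L^C$ from their Fourier series. Indeed, the $n$-th Fourier coefficient of an $L$-analytic function is at most $L^C\exp(-c|n|/L^6)$, so the trapezoidal rule with $L^C$ nodes gives all the coefficients that are needed. The constant $c_0=\exp(\im\langle\theta,P_tv\rangle-\frac12\int_0^t\|P_s\theta\|_2^2ds)$ is computed in the same way. The only slowly convergent series in it are of the form $\sum_{n\ge1}n^{-2}\cos(2\pi nx)=\pi^2(x^2-x+\frac16)$, $x\in[0,1]$. Therefore the next lemma completes the proof of Proposition \ref{prop:entries}.

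\begin{lemma}\label{lem:dp}
If $|V|\le3qk$, then $\cI_R$ can be computed from the values at the nodes at cost \eqref{eq:cost}.
\end{lemma}

\begin{proof}
Put $n=|V|$.

\emph{Step 1: a generating function.} Let $\mathcal A$ be the commutative algebra over $\C$ generated by $\sigma$ and $\lambda_i,\lambda_i',\lambda_i''$, $i\in V$, subject to $\sigma^{R+1}=\lambda_i^q=(\lambda_i')^3=(\lambda_i'')^2=0$. Its dimension $(R+1)(6q)^n$ is moderate. For $1\le j\le R$, define the $\mathcal A$-valued function
\[
W_j(z)=\exp\Big(\sum_{m\ge0}\sigma^{j+4m}\sum_{i\in V}\Big(\lambda_i''\,(w_i)_{j,m}(z_i)+\lambda_i'\sum_{i'\ne i}\lambda_{i'}\,p_{j,m}(z_{i'},z_i)\Big)\Big).
\]
Then $\cI_R$ is the sum over $0\le s\le R$ of the coefficients of $\sigma^s\prod_i\lambda_i^{\iota_i}(\lambda_i')^{o_i}\lambda_i''$ in $\int_{\cO^V}W_1\cdots W_R\,dz$.

\emph{Step 2: the polynomials that occur.} A \emph{configuration} of level $j$ is a family $\mathsf Q=(Q_i)_{i\in V}$ of cells of level $j$. Let $y\in[-1,1]^{2n}$ be the local coordinates on $\prod_iQ_i$. For $\alpha\in\N_0^{2n}$ put $\|\alpha\|=\sum_l\lceil\sqrt{\alpha_l}\,\rceil$. Let $\mathcal B$ be the span over $\mathcal A$ of the monomials $\sigma^{\|\alpha\|}y^\alpha$, which vanish unless $\|\alpha\|\le R$. Since $\|\cdot\|$ is subadditive, $\mathcal B$ is an algebra. Since $\|\cdot\|$ is monotone, $\mathcal B$ is stable under affine changes of the individual coordinates. Moreover,
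\[
\#\{\alpha:\|\alpha\|\le R\}\le e^k\Big(\sum_{s\ge0}e^{-k\sqrt s/R}\Big)^{2n}\le e^k(CR/k)^{4n}\le\exp(Ck\log\log L).
\]
So the dimension of $\mathcal B$, and the cost of products and affine changes in it, are bounded by \eqref{eq:cost}. A piece with index $m$ has degree at most $m^2$ in each of at most four coordinates, so its monomials satisfy $\|\alpha\|\le4m$. Consequently, on each configuration of level $j$, the function $W_j$ is an element of $\mathcal B$. It can be computed at cost \eqref{eq:cost}, because the exponential series stops at order $R$.

\emph{Step 3: recursion over the levels.} The \emph{table} of a configuration $\mathsf Q$ of level $j\le R$ consists of the elements
\[
\mathsf T_j(\mathsf Q,\alpha)=\int_{\prod_iQ_i}\sigma^{\|\alpha\|}y^\alpha\,W_{j+1}\cdots W_R\,dz\in\mathcal A,\qquad\|\alpha\|\le R.
\]
We define configurations and tables in the same way for subsets of $V$. Our goal is the entry $\alpha=0$ of the table of the unique configuration of $V$ of level $0$. Tables of level $R$ are integrals of monomials.

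Let $j<R$. A configuration $\mathsf Q$ has at most $8^n$ refinements $\mathsf Q'$ of level $j+1$. On each of them, Step 2 lets us write $\sigma^{\|\alpha\|}y^\alpha W_{j+1}=\sum_\beta c_{\mathsf Q',\beta}\,\sigma^{\|\beta\|}(y')^\beta$ in the local coordinates $y'$ of $\mathsf Q'$, with $c_{\mathsf Q',\beta}\in\mathcal A$. Split the vertices into connected components, where two vertices are linked if their cells in $\mathsf Q'$ are adjacent. A kernel piece of level above $j+1$ vanishes unless the cells of level $j+1$ of its two arguments are adjacent. Hence $W_{j+2}\cdots W_R$ factorises over the components $K$, and
\begin{equation}\label{eq:rec}
\mathsf T_j(\mathsf Q,\alpha)=\sum_{\mathsf Q'}\sum_{\|\beta\|\le R}c_{\mathsf Q',\beta}\prod_K\mathsf T_{j+1}(\mathsf Q'|_K,\beta|_K).
\end{equation}
Thus one table is obtained at cost \eqref{eq:cost} from tables of \emph{connected} configurations of the next level.

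\emph{Step 4: the number of tables.} Call a cell \emph{marked} if its level is at most $j_0$, or if it is adjacent to a cell containing a pole. There are at most $L^C$ marked cells per level. On an unmarked cell of level $j$, all weight pieces of level above $j$ vanish. The kernel pieces of level above $j$ are invariant under translations by whole cells of level $j$. Therefore, up to renaming the variables, the table of a connected configuration does not change when
\begin{itemize}
\item its vertices are relabelled in a way that preserves their types, or
\item it is translated, and contains no marked cell before or after the translation.
\end{itemize}
We count the resulting equivalence classes at one level. A connected set of at most $n$ cells is traced by a walk of $2n$ steps between adjacent cells, starting from any of its cells. If it contains a marked cell, we start there. Otherwise the starting point is irrelevant. This gives at most $L^C9^{2n}$ sets. It remains to specify how many vertices of each type lie in each cell, which can be done in at most $\binom{Cn+n}{n}\le e^{Cn}$ ways. So the number of classes is moderate. Equivalence can be tested at cost $L^C$, by trying at most $n$ translations and sorting the vertices by cell and type.

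We now evaluate \eqref{eq:rec} recursively, storing one table for each class that is met. Over all $R+1$ levels a moderate number of tables is computed, and the total cost is of the form \eqref{eq:cost}.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

For $\zeta\in\R^d$ let $\theta(\zeta)=\sum_l\zeta_l\delta_{x_l}$ and $\varphi(\zeta)=\E e_{\theta(\zeta)}(u_T)$. Theorem \ref{thm:main} provides the values of $\varphi$. The next lemma shows that few of them are needed.

\begin{lemma}\label{lem:decay}
One has $|\varphi(\zeta)|\le C\exp(-\frac12|\zeta|_\infty^{1/2})$ for all $\zeta\in\R^d$.
\end{lemma}

\begin{proof}
For large $\zeta$ we apply the previous results with $L=\lfloor|\zeta|_\infty^{1/2}\rfloor$ and $\theta=\theta(\zeta)$. By Proposition \ref{prop:tail} and Lemma \ref{lem:short} (c), it suffices to show that $D_\bn e_\theta(v)\approx0$ for $v\in B_1$ and $\bn\in\cW_N$. The variance $s$ of the Gaussian variable $Y=\langle\theta,O_\tau\rangle$ satisfies
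\[
s\ge c\tau\sum_{n=0}^{d-1}\Big|\sum_l\zeta_le^{2\pi\im nx_l}\Big|^2\ge c\tau|\zeta|_\infty^2\ge cL^2,
\]
since the Vandermonde matrix of the distinct points $e^{2\pi\im x_l}$ is invertible. The variable $I^v_\bn$ lies in the sum of the Wiener chaoses of order at most $qk$. The projection of $e^{\im Y}$ onto this space has squared norm
\[
e^{-s}\sum_{n\le qk}\frac{s^n}{n!}\le2^{qk}e^{-s/2}.
\]
By Lemma \ref{lem:short} (a) and the Cauchy--Schwarz inequality, $|D_\bn e_\theta(v)|\le e^{CL-cL^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
By Lemma \ref{lem:decay} the density $\varrho$ exists. Its periodisation with period $2\pi L$ is
\[
\varrho^{\mathrm{per}}(y)=(2\pi L)^{-d}\sum_{\zeta\in L^{-1}\Z^d}\varphi(\zeta)e^{-\im\zeta\cdot y}.
\]
By Proposition \ref{prop:tail},
\[
\|\varrho-\one_{[-\pi L,\pi L]^d}\,\varrho^{\mathrm{per}}\|_{L^1(\R^d)}\le2\,\p(\|u_T\|_\infty>\pi L)\le Ce^{-cL^2}.
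\]
Define $\varrho^L$ by keeping the $O(L^{4d})$ terms with $|\zeta|_\infty\le L^3$, and replacing $\varphi(\zeta)$ in them by the computed value of $\pi^L(e_{\theta(\zeta)})$. The omitted terms are negligible by Lemma \ref{lem:decay}, and the errors in the retained terms are negligible by Theorem \ref{thm:main}. The total $L^1$ error is thus at most $e^{Ck-L}\le e^{-L/2}$, and the cost is of the form \eqref{eq:cost}. The last claim follows by taking $L=\lceil2\log(1/\eps)\rceil$ for small $\eps$.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:gevrey}]
(a) Gevrey bounds are preserved under composition with analytic maps. So the periodic function $g(\cos s_1,\dots,\cos s_n)$ satisfies the same derivative bounds as $g$, with a larger $C$. Integrating by parts about $c|\alpha|_\infty^{1/2}$ times, we find that its Fourier coefficient of index $\alpha$ is at most $CK\exp(-c|\alpha|_\infty^{1/2})$. Hence the Chebyshev series of $g$, truncated at degree $m^2$ in each variable, has error at most $CKe^{-cm}$. The Lebesgue constant of $\mathsf I_m$ is at most $C\log^4(m+2)$. Therefore $|g-\mathsf I_mg|\le CKe^{-cm}$ with a smaller $c$, which gives both claims.

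(b) Let $p^\R(t,x)=\one_{t>0}(4\pi t)^{-1/2}e^{-x^2/4t}$. By scaling,
\[
p(4^{-j}t,2^{-j}x)=2^j\sum_{n\in\Z}p^\R(t,x+2^jn).
\]
For $z-z'=(4^{-j}t,2^{-j}x)$, the variables $t,x$ are affine functions of the local coordinates with slopes at most $1$. As the cells are not adjacent, either $|t|\ge1/4$, or $|x+2^jn|\ge1$ for all $n$.

Suppose that $t>0$, and that $t\ge1/4$ or $|x|\ge1$. On the complex polydisc $|t'-t|\le t/100$, $|x'-x|\le1/100$, one has $|p^\R(t',x')|\le Ct^{-1/2}e^{-cx^2/t}$. By Cauchy's estimate,
\[
|\partial_t^{\alpha_1}\partial_x^{\alpha_2}p^\R(t,x)|\le C^{|\alpha|+1}\alpha!\,t^{-\alpha_1-1/2}e^{-cx^2/t}.
\]
If $t\ge1/4$, the claim follows from $t^{-1/2}\sum_ne^{-c(x+2^jn)^2/t}\le C$. If $0<t<1/4$, we use half of the exponent to bound $t^{-\alpha_1-1/2}e^{-c/(2t)}\le C^{\alpha_1+1}\alpha_1!$, and the other half to sum over $n$. In this case all derivatives also tend to $0$ as $t\downarrow0$. So the extension by zero to $t\le0$ is smooth and satisfies the same bounds.
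\end{proof}

\end{document}
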